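\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\coup}[1]{{}^{\top}U(#1)}
\newcommand{\vol}{\operatorname{vol}}

\title[Nonbipartite Dulmage-Mendelsohn Decomposition]{Nonbipartite Dulmage-Mendelsohn Decomposition in Near-Linear Time per Factor-Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kita's \emph{nonbipartite Dulmage-Mendelsohn decomposition} describes all maximal barriers of a graph, and is known to be computable in $O(nm)$ time for a graph with $n$ vertices and $m$ edges. We prove that it has a representation of size $O((k+1)n)$ that can be computed deterministically from a maximum matching in $O((k+1)m\log^3 n)$ time, where $k$ is the number of consistent factor-components. In particular, the \emph{Kotzig-Lov\'asz decomposition} of a factor-connected graph is obtained in near-linear time. We then show that, in an arbitrary graph, all \emph{allowed edges} and all factor-components can be computed from a maximum matching in $O(m\log^4 n)$ time. The previous bounds for these two classical problems were $O(nm)$ and, with randomization, matrix multiplication time. Finally, under a known hypothesis on detecting short directed cycles, the factor $k$ in the first bound cannot be replaced by $k^{1-\varepsilon}$.
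\end{abstract}

\maketitle

\section{Introduction}

We give a faster construction of the Dulmage-Mendelsohn decomposition of a general graph. The classical \emph{Dulmage-Mendelsohn (DM) decomposition}~\cite{dm} arranges the factor-components of a bipartite graph in a poset. Kita~\cite{kita-dm} extended it to all graphs by means of the \emph{basilica decomposition}~\cite{kita-basilica}. The result is a poset $\mathcal{O}(G)$ with an additional forbidden relation, certain ideals of which correspond exactly to the maximal barriers. Kita also showed that $\mathcal{O}(G)$ can be computed in $O(nm)$ time.

For bipartite graphs, the decomposition is obtained from a maximum matching in linear time, because it amounts to finding the strong components of a digraph; see, e.g., Tassa~\cite{tassa}. For general graphs, two older problems stand in the way. One is to find the \emph{allowed} edges, that is, those contained in some maximum matching. The other is to find the \emph{Kotzig-Lov\'asz decomposition}, or canonical partition, of a factor-connected graph~\cite{lp}. Carvalho and Cheriyan~\cite{cc} solved both in $O(nm)$ time. Randomized algebraic algorithms running in $\tilde O(n^{\omega})$ time, where $\omega\ge 2$ is the exponent of matrix multiplication, are due to Rabin and Vazirani~\cite{rv} and Cheriyan~\cite{cheriyan}. To our knowledge, these have remained the best bounds, even when a maximum matching is supplied. Linear time is known for the narrower task of deciding whether a given perfect matching is the only one~\cite{gkt,babenko}.

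In this paper, we prove that, given a maximum matching, the following can be computed deterministically:
\begin{enumerate}
\item the decomposition $\mathcal{O}(G)$, in $O((k+1)m\log^3 n)$ time, where $k$ is the number of consistent factor-components (Theorem~\ref{thm:main});
\item in particular, the Kotzig-Lov\'asz decomposition of a factor-connected graph, in $O(m\log^3 n)$ time (Corollary~\ref{cor:elementary});
\item all allowed edges and factor-components of an arbitrary graph, in $O(m\log^4 n)$ time (Theorem~\ref{thm:all}).
\end{enumerate}
The first bound is better than $O(nm)$ whenever $k=o(n/\log^3 n)$. It gives no improvement when $k$ is of order $n$, and we show that there is a reason for this. Under the $k$-Cycle Hypothesis~\cite{ancona}, even the number of elements of $\mathcal{O}(G)$ cannot be computed in $O(m^{2-\varepsilon})$ time.

If no matching is supplied, the algorithm of Micali and Vazirani~\cite{mv} yields a total time of $O(m\sqrt n)$ for (ii) and (iii). The recently announced almost-linear-time matching algorithm~\cite{openai} would yield randomized time $m^{1+o(1)}$. None of our proofs depends on that result.

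Our method grows a factor-component along alternating paths while refining a partition of the vertices found so far. This outline is familiar from ear-decomposition algorithms~\cite{lp,cc}. The new ingredient is the notion of a \emph{cell}. Each cell carries a digraph, and a cell that is not yet a barrier can be split along a dominator tree of this digraph, at a cost that depends only on the smaller part. To find the smaller part, we adapt the local search of Chechik, Hansen, Italiano, Loitzenbauer, and Parotsidis~\cite{chechik}. To pass from one factor-component to all of them, we apply divide and conquer to a depth-first search with postponed shrinking of blossoms. That way of searching comes from Gabow, Kaplan, and Tarjan~\cite{gkt} and Babenko~\cite{babenko}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:known} recalls Kita's decompositions. Section~\ref{sec:cells} introduces cells and the refinement procedure, whose running time is analyzed in Section~\ref{sec:impl}. Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:all} treats allowed edges, and Section~\ref{sec:lower} gives the conditional lower bound.

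\section{Notation}\label{sec:notation}

\subsection{General Definitions}

The input graph $G$ is simple and has $n$ vertices and $m$ edges. We assume that it has no isolated vertices, so $n\le 2m$. For $X\subseteq V(G)$, we write $N_G(X)$ for the set of vertices outside $X$ that are adjacent to $X$, and we put $\vol(X):=\sum_{x\in X}\deg_G(x)$. Induced subgraphs, deletion, and contraction are written $G[X]$, $G-X$, and $G/X$. A subgraph is identified with its vertex set when convenient. A \emph{component} is a connected component. Running times refer to a random access machine with words of $O(\log n)$ bits. The standard facts in this section can be found in Lov\'asz and Plummer~\cite{lp}.

\subsection{Matchings and Alternating Paths}

A graph with a perfect matching is \emph{factorizable}. When a perfect matching $M$ is fixed, $\bar v$ denotes the vertex matched to $v$, and $\bar X:=\{\bar v: v\in X\}$. A set $X$ is \emph{closed} if $\bar X=X$. A subgraph induced by a closed set inherits its perfect matching from $M$.

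An $M$-alternating path is \emph{saturated} if its first and last edges are in $M$. It is \emph{forwarding} from $u$ to $v$ if it has even length and either begins at $u$ with an edge of $M$ or has no edge. Positions on a forwarding path are numbered from $0$, starting at $u$. An \emph{ear} relative to $X$ is a path or circuit $qv_1\cdots v_{2j}q'$, where $q,q'\in X$, $j\ge1$, and $v_1\cdots v_{2j}$ is a saturated path disjoint from $X$.

Distinct vertices $u,v$ of a factorizable graph $G$ are \emph{linked} if $G-u-v$ is factorizable or, equivalently, if a saturated path joins them. The set of vertices linked to $u$ is denoted by $\Lambda_G(u)$. An edge is allowed if and only if its ends are linked, and also if and only if it lies in $M$ or on an alternating circuit.

A graph is \emph{factor-critical} if deleting any one vertex leaves a factorizable graph. Suppose that a matching exposes only the vertex $b$. Then the graph is factor-critical if and only if every vertex has a forwarding path to $b$. Another equivalent condition is that the vertex set can be built from $\{b\}$ by successively adding ears.

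\subsection{Gallai-Edmonds Family and Factor-Components}

Let $D(G)$ consist of the vertices missed by at least one maximum matching. Put $A(G):=N_G(D(G))$, and let $C(G)$ consist of the remaining vertices.

\begin{theorem}[Gallai and Edmonds]\label{thm:ge}
The components of $G[D(G)]$ are factor-critical. Every maximum matching contains a near-perfect matching of each of them and a perfect matching of $G[C(G)]$, and it matches the vertices of $A(G)$ into distinct components of $G[D(G)]$. The allowed edges of $G$ are the edges with an end in $D(G)$ and the allowed edges of $G[C(G)]$.
\end{theorem}

Given a maximum matching, one search of Edmonds' algorithm finds these three sets, together with the nested blossoms that it shrinks, in linear time~\cite{edmonds,gt}.

The \emph{factor-components} of $G$ are the subgraphs induced by the components of the spanning subgraph formed by the allowed edges. A graph with just one factor-component is \emph{factor-connected}. The factor-components contained in $C(G)$ are \emph{consistent}, and the others are \emph{inconsistent}.

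\subsection{Barriers}

In this subsection, $G$ has a perfect matching $M$. A set $Z$ is a \emph{barrier} if $G-Z$ has exactly $|Z|$ odd components. The following is a consequence of Tutte's theorem and a parity count.

\begin{fact}\label{fact:barrier}
Two distinct vertices are not linked if and only if some barrier contains both. Let $Z$ be a barrier. Then every perfect matching has exactly one edge between $Z$ and each odd component of $G-Z$, and no other edge meeting $Z$. No vertex of $Z$ is linked to a vertex of an even component of $G-Z$.
\end{fact}

A barrier $Z$ is \emph{odd-maximal} if all odd components of $G-Z$ are factor-critical. For $z\in Z$, we then write $B_z$ for the odd component containing $\bar z$. Let $\vec Z$ be the digraph on $Z$ with an arc from $z$ to $y\ne z$ whenever $y\in N_G(B_z)$. Applying Theorem~\ref{thm:ge} to $G-x$ gives the next fact.

\begin{fact}\label{fact:principal}
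For each vertex $x$, the set $N_G(\Lambda_G(x))$ is an odd-maximal barrier containing $x$, and the union of its odd components is $\Lambda_G(x)$.
\end{fact}

\begin{lemma}\label{lem:digraph}
Let $Z$ be an odd-maximal barrier, and let $z\in Z$.
\begin{enumerate}
\item An alternating path or circuit, traced from $z$ starting with $z\bar z$, runs through $z_1,B_{z_1},z_2,B_{z_2},\ldots$, where $z=z_1,z_2,\ldots$ is a walk in $\vec Z$.
\item $\Lambda_G(z)$ is the union of the sets $B_y$ such that $y$ is reachable from $z$ in $\vec Z$.
\item For each strong component $Q$ of $\vec Z$, the set $V_Q:=Q\cup\bigcup_{y\in Q}B_y$ is a union of factor-components, one of which contains $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
After entering $B_y$ through $y\bar y$, one can leave it only by an edge outside $M$ that ends in $Z$. This proves (i). Every vertex of $B_y$ has a forwarding path to $\bar y$ inside $B_y$. Hence directed paths and circuits of $\vec Z$ lift to alternating paths and circuits of $G$. This gives (ii) and shows that $Q$ lies in one factor-component. Finally, $V_Q$ is closed, an alternating circuit that meets $Z$ lies in a single set $V_Q$ by (i), and any other circuit lies in one component of $G-Z$. Thus no allowed edge leaves $V_Q$.
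\end{proof}

\section{Basilica and Nonbipartite DM Decompositions}\label{sec:known}

\subsection{Central Concepts}

The definitions and results of this subsection are due to Kita~\cite{kita-basilica,kita-barrier,kita-dm}. First let $G$ be factorizable, and let $H$ be a factor-component. The relation of being equal or not linked in $G$ is an equivalence relation on $V(H)$. Its classes form the family $\PP_G(H)$. The union $\PP(G)$ of these families is the \emph{Kotzig-Lov\'asz decomposition} of $G$. Note that $\PP_G(H)$ can be strictly finer than $\PP(H)$.

Let $U^*(H)$ be the union of all sets $X\supseteq V(H)$ such that $X$ is a union of factor-components and $G[X]/H$ is factor-critical. For each component of $G[U^*(H)\setminus V(H)]$, its neighbors in $H$ lie in a single class $S\in\PP_G(H)$. Let $U(S)$ be the union of the components attached to $S$ in this way, and put
\[
\coup{S}:=U^*(H)\setminus(S\cup U(S)).
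\]
This set is a union of members of $\PP(G)$.

\begin{theorem}[Kita~\cite{kita-barrier}]\label{thm:kita}
An odd-maximal barrier $Z$ of a factorizable graph $G$ is a union of members of $\PP(G)$. The odd components of $G-Z$ are the components of the graphs $G[\coup{S}]$, where $S$ ranges over these members.
\end{theorem}

For an arbitrary graph $G$, the above objects for a consistent factor-component are those defined in $G[C(G)]$. An inconsistent factor-component $H$ contributes the single class $S=V(H)\cap A(G)$, with $\coup{S}=V(H)\cap D(G)$. If this class is empty, it gives an element of the decomposition that is related to no other, and we disregard it.

\begin{definition}
The \emph{DM component} with \emph{base} $S\in\PP(G)$ is the subgraph $K(S):=G[S\cup\coup{S}]$, labeled by $S$. The relation $\preceq$ is the reflexive and transitive closure of the set of pairs $(K(S),K(T))$ with $T\cap N_G(\coup{S})\neq\emptyset$. We write $K(S)\smile K(T)$ if $T\subseteq\coup{S'}$ for some $S'$ with $K(S)\preceq K(S')$. The DM components with these two relations form the \emph{nonbipartite DM decomposition} $\mathcal{O}(G)$.
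\end{definition}

Kita~\cite{kita-dm} proved that $\preceq$ is a partial order and that $\smile$ is symmetric and irreflexive, and characterized the maximal barriers by the upper ideals of this structure. If $S$ comes from an inconsistent factor-component, then $K(S)\preceq K(T)$ holds only for $T=S$, and $K(S)\smile K(T)$ never holds.

\subsection{An Additional Property}

We use the two relations in the following form, which is implicit in \cite[Section~5]{kita-dm}.

\begin{proposition}\label{prop:relations}
Let $S$ be a class in a consistent factor-component, let $s\in S$, and put $\Lambda:=\Lambda_{G[C(G)]}(s)$. For every $T\in\PP(G)$,
\begin{align*}
K(S)\preceq K(T)&\iff T\cap N_G(\Lambda)\ne\emptyset,\\
K(S)\smile K(T)&\iff T\cap\Lambda\ne\emptyset.
\end{align*}
\end{proposition}

\begin{proof}
Work first in $G[C(G)]$, and let $Z$ be the barrier given by Fact~\ref{fact:principal} for $s$. By Theorem~\ref{thm:kita}, the classes in $Z$ form an upper ideal containing $S$. If $z\in Z$ belongs to the class $T$, then $\bar z\in\coup{T}$, and so $B_z\subseteq\coup{T}$. Moreover, every vertex of $Z$ is reachable from $s$ in $\vec Z$ by Lemma~\ref{lem:digraph}(ii). Hence the classes in $Z$ are exactly the consistent classes $T$ with $K(S)\preceq K(T)$, and $\Lambda$ is the union of their sets $\coup{T}$. Both equivalences follow, because an inconsistent class $T$ has no proper upper bound and its set $\coup{T}$ contains no class.
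\end{proof}

\section{Cells and Sectors}\label{sec:cells}

We now introduce the objects maintained by our algorithm. We prove that they are preserved by two operations (Lemmas~\ref{lem:split} and~\ref{lem:grow}), and then combine these operations in Theorem~\ref{thm:refine}.

\subsection{Splitting a Cell}

Let $F$ be a graph with a perfect matching $M$.

\begin{definition}
Let $X\subseteq V(F)$ be a nonempty set with $X\cap\bar X=\emptyset$. The nodes of the digraph $\Gamma(F,X)$ are the vertices of $X$ and the components of $F-X$. It has an arc $x\to J$ for each edge between $x\in X$ and a component $J$, including the edges of $M$. It has an arc $J\to x$ whenever $\bar x\in J$. We call $X$ a \emph{cell} of $F$ if
\begin{itemize}
\item[(C1)] each vertex of $X$ is linked in $F$ to each vertex of $V(F)\setminus X$, and
\item[(C2)] $\Gamma(F,X)$ is strongly connected.
\end{itemize}
A component of $F-X$ is \emph{crowded} if its out-degree is at least two.
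\end{definition}

Fix a cell $X$ and a crowded component $J$, and regard $J$ as the root of $\Gamma(F,X)$. A node $z$ \emph{dominates} a node $t$ if every directed path from $J$ to $t$ contains $z$. Domination is the ancestor relation of a tree rooted at $J$, the dominator tree~\cite{lt}. For a child $z$ of $J$ in this tree, we call the set of nodes dominated by $z$ a \emph{branch}, with \emph{head} $z$.

The branches partition the nodes other than $J$, and every arc entering a branch ends at its head. Distinct out-neighbors of $J$ are heads of distinct branches, so there are at least two branches. Each branch meets $X$, because every component has an out-neighbor and dominates it.

\begin{definition}
A \emph{split} of $X$ at $J$ is a partition of $X$ into two nonempty sets such that no branch meets both.
\end{definition}

\begin{lemma}\label{lem:split}
Both parts $X_1,X_2$ of a split are cells of $F$.
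\end{lemma}

\begin{proof}
For (C1), it suffices to show that any $x_1\in X_1$ and $x_2\in X_2$ are linked. Otherwise, some barrier $Z$ of $F$ contains both. No vertex of $Z$ is linked to $x_1$, so (C1) for $X$ gives $Z\subseteq X$. Hence $J$ lies in a component $J^*$ of $F-Z$.

A directed path from $J$ stays within $J^*$ until it first reaches a vertex $z\in Z$. It reaches $z$ from the component containing $\bar z$, so $\bar z\in J^*$. By Fact~\ref{fact:barrier}, at most one $z\in Z$ has this property. This vertex dominates all of $Z$. Thus $x_1$ and $x_2$ are in the same branch, a contradiction.

For (C2), map the nodes of $\Gamma(F,X)$ onto those of $\Gamma(F,X_1)$ by fixing $X_1$ and sending every other node to the component of $F-X_1$ that contains it. Each arc is mapped to an arc or to a single node. Hence $\Gamma(F,X_1)$ is strongly connected. The same argument applies to $X_2$.
\end{proof}

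\subsection{Growing Two Cells}

From here to the end of Section~\ref{sec:impl}, $G$ has a perfect matching $M$ and an edge $e\in M$ such that $G/e$ is factor-critical. Let $H$ be the factor-component containing $e$.

\begin{definition}
A \emph{sector} is a pair $(X,L)$ of disjoint vertex sets such that $L$ is closed, $N_G(L)\subseteq X$, and $X$ is a cell of $G-L$.
\end{definition}

\begin{definition}
A \emph{guide forest} is a rooted forest on $V(G)$, whose roots are the two ends of $e$ and whose parent function $p$ has the following property. For each vertex $v$, the sequence
\[
P(v):=v,\ \bar v,\ p(v),\ \overline{p(v)},\ p^2(v),\ \ldots,
\]
stopped on reaching a root, is a forwarding path of $G$.
\end{definition}

Such a forest is constructed in Lemma~\ref{lem:guide}. We fix one.

The operation of \emph{growth} takes a closed set $W$ containing the ends of $e$, a closed set $L$ disjoint from $W$, and disjoint cells $X_1,X_2\subseteq W$ of $G-L$ with $N_G(L)\subseteq X_1\cup X_2$. It moves some vertices of $L$ into $W$, recording each in one of two initially empty sets $Y_1,Y_2$. The symbol $L$ always denotes the original set.

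At each moment, the vertices of $X_i\cup Y_i$ have \emph{color} $i$. The \emph{anchor} of a vertex $v$ is the first vertex of $W$ among $v,p(v),p^2(v),\ldots$. As $W$ is closed, this is the first vertex of $W$ on $P(v)$. For $v\in L\setminus W$, the anchor lies in $X_1\cup X_2\cup Y_1\cup Y_2$, and $v$ receives its color. A \emph{conflict} is an edge that has an end in $L\setminus W$ and whose ends have different colors.

As long as there is a conflict $u_1u_2$, with $u_i$ of color $i$, perform the following step. Let $I_i$ consist of the vertices $u_i,p(u_i),\ldots$ that precede the anchor of $u_i$; this set is empty if $u_i\in W$. Add $I_1\cup\bar I_2$ to $Y_1$, add $I_2\cup\bar I_1$ to $Y_2$, and add both sets to $W$.

When no conflict remains, put $X_i':=X_i\cup Y_i$, and let $L_i$ be the set of vertices of $L\setminus W$ of color $i$.

\begin{lemma}\label{lem:grow}
The sets $X_1',L_1,X_2',L_2$ partition $X_1\cup X_2\cup L$, and $\bar Y_1=Y_2$. Both $(X_1',L_1)$ and $(X_2',L_2)$ are sectors. If $X_1\cup X_2\subseteq V(H)$, then $X_1'\cup X_2'\subseteq V(H)$.
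\end{lemma}

\begin{proof}
In each step, $I_1\cap I_2=\emptyset$ because these sets have different colors, and $I_i\cap\bar I_i=\emptyset$ because $P(u_i)$ is a path. Hence $Y_1$ and $Y_2$ remain disjoint, $\bar Y_1=Y_2$, and $W$ remains closed. Each step enlarges $W$, so growth terminates. The absence of conflicts at the end shows that $L_i$ is closed and $N_G(L_i)\subseteq X_i'$. Clearly, no edge of $M$ joins two vertices of $X_i'$.

We next construct some paths. For $a\in X_i'$ and $b\in Y_i$, write $a\Rightarrow b$ if $a$ is adjacent to $\bar b$. Consider one step, and take $i=1$. The anchor of $u_1$ reaches all of $I_1$, including $u_1$, through the relations $p(v)\Rightarrow v$. If $I_2\neq\emptyset$, the sequence continues with
\[
u_1\Rightarrow\bar u_2\Rightarrow\overline{p(u_2)}\Rightarrow\cdots
\]
through all of $\bar I_2$. By symmetry and induction, each $y\in Y_i$ has a sequence $a_0\Rightarrow\cdots\Rightarrow a_j=y$ with $a_0\in X_i$. If this sequence is shortest, then
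\[
Q(y):=a_j,\ \bar a_j,\ a_{j-1},\ \ldots,\ \bar a_1,\ a_0
\]
has no repeated vertex, since $Y_1\cap Y_2=\emptyset$. It is thus a forwarding path. For $x\in X_i$, let $Q(x)$ be the trivial path. For $v\in L_i$, let $Q(v)$ follow $P(v)$ through $L_i$ to the final anchor $a$ of $v$, and then follow $Q(a)$. In all cases, the vertices at even positions have color $i$, the last vertex is in $X_i$, and the other vertices are in $Y_1\cup Y_2\cup L_i$.

We now verify (C1) for $X_1'$ in $G-L_1$. Let $x\in X_1'$ and $v\notin X_1'\cup L_1$, and let $x_1\in X_1$ be the last vertex of $Q(x)$. If $v\notin L$, append to $Q(x)$ a saturated path of $G-L$ between $x_1$ and $v$. Otherwise $v\in Y_2\cup L_2$, and $Q(v)$ ends at some $x_2\in X_2$. If $Q(x)$ and $Q(v)$ are disjoint, join them by a saturated path of $G-L$ between $x_1$ and $x_2$.

If they intersect, their common vertices form a closed subset of $Y_1\cup Y_2$. The first common vertex $y$ on $Q(x)$ therefore has an even position there, so $y\in Y_1$. Consequently, $y$ has an odd position on $Q(v)$. The segment of $Q(x)$ from $x$ to $y$ and the segment of $Q(v)$ from $v$ to $y$ together form a saturated path. In every case the path obtained avoids $L_1$, which proves (C1).

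For (C2), let $[v]$ denote the component of $G-L_1-X_1'$ that contains $v$. The natural image $\Gamma_0$ of $\Gamma(G-L,X_1)$ in $\Gamma(G-L_1,X_1')$ is strongly connected. Let $y\in Y_1$. A sequence $a_0\Rightarrow\cdots\Rightarrow a_j=y$ with $a_0\in X_1$ gives the walk
\[
a_0\to[\bar a_1]\to a_1\to\cdots\to[\bar a_j]\to y.
\]
A sequence $b_0\Rightarrow\cdots\Rightarrow b_l=\bar y$ with $b_0\in X_2$ gives the walk
\[
y=\bar b_l\to[b_{l-1}]\to\bar b_{l-1}\to\cdots\to\bar b_1\to[b_0],
\]
which ends in $\Gamma_0$. So $y$ is in the same strong component as $\Gamma_0$. Any remaining node outside $\Gamma_0$ is a component contained in $Y_2\cup L_2$. It contains a vertex $v\in Y_2$, because each vertex of $L_2$ is joined to its anchor through $L_2$. It thus has arcs to and from $\bar v\in Y_1$. This proves (C2). The proof for $X_2'$ is symmetric.

Finally, for $y\in Y_1\cup Y_2$, each edge of $Q(y)$ joins $X_1'$ and $X_2'$, and is therefore allowed by (C1). The last assertion follows.
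\end{proof}

\subsection{The Refinement Procedure}

Let $e=w\bar w$. The sets $\{w\}$ and $\{\bar w\}$ are cells of $G[\{w,\bar w\}]$. The \emph{refinement procedure} begins by applying growth to them, with $W=\{w,\bar w\}$ and $L=V(G)\setminus W$. This produces two sectors.

Then, as long as there is a current sector $(X,L)$ for which $G-L-X$ has a crowded component, the procedure performs a \emph{round}. It chooses a split $X_1,X_2$ at that component, applies growth to $X_1,X_2,L$, and replaces $(X,L)$ by the two resulting sectors.

\begin{theorem}\label{thm:refine}
The procedure terminates, and its final sectors have the following properties. Their cells are the members of $\PP_G(H)$, and their sets $X\cup L$ partition $V(G)$. For each final sector $(X,L)$ and each $x\in X$,
\[
\Lambda_G(x)=V(G)\setminus(X\cup L).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:split} and~\ref{lem:grow}, after each round we have sectors whose sets $X\cup L$ partition $V(G)$, and the union $W$ of their cells is contained in $V(H)$. Each round increases the number of cells, so there are fewer than $n$ rounds.

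Let $(X,L)$ be a final sector. By (C2) and the stopping rule, each component of $G-L-X$ is joined to $X$ by exactly one edge of $M$. There are thus $|X|$ such components, all odd. The components of $G[L]$ are even components of $G-X$. Hence $X$ is a barrier of $G$, and the formula for $\Lambda_G(x)$ follows from (C1) and Fact~\ref{fact:barrier}. That fact also shows that no allowed edge joins $X$ and $L$. Therefore no allowed edge leaves $W$, and $W=V(H)$. The formula now identifies the cells with the classes.
\end{proof}

\section{Implementation of the Refinement Procedure}\label{sec:impl}

We first construct the guide forest (Lemma~\ref{lem:guide}), next show how to find a split (Lemma~\ref{lem:local}), and then bound the total time (Theorem~\ref{thm:time}).

\subsection{The Guide Forest}

A guide forest is a standard way of storing an alternating ear-decomposition~\cite{lp}. We include the construction for the sake of the time bound.

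\begin{lemma}\label{lem:guide}
A guide forest can be found in $O(m\log n)$ time.
\end{lemma}

\begin{proof}
It suffices to build $V(G)$ from the ends of $e$ by adding ears. Indeed, for an ear $b_0a_1b_1\cdots a_jb_ja_{j+1}$, we can put $p(b_i):=b_{i-1}$ and $p(a_i):=a_{i+1}$ for $1\le i\le j$. Then $P(v)$ runs along the ear of $v$ to one of its ends and continues in earlier ears, so it is a path.

Edmonds' search shrinks $G/e$ to a single blossom. Each blossom is either a vertex or an odd circuit of smaller blossoms, its children. One child contains the base of the blossom. The others form consecutive pairs, the bases in each pair being joined by an edge of $M$.

A forwarding path from a vertex to the base of a blossom containing it is found by the usual recursion. One locates the child containing the vertex, goes around the circuit in the direction of even length, and recurses once in each child visited. This path contains the base of every sub-blossom that it meets. If the vertices are numbered so that each blossom is an interval, the cost is $O(\log n)$ per blossom met.

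We maintain a set of covered vertices, initially the contracted vertex, such that every blossom meeting this set has its base covered. To cover a blossom whose base is covered, first cover recursively the children whose bases are covered. The other children are untouched and form runs of matched pairs along the circuit. Each maximal run lifts to an ear by the recursion above. Add these ears, and then cover those children recursively. Paths are computed only inside untouched blossoms, so each of the $O(n)$ blossoms is charged at most once.
\end{proof}

\subsection{Finding a Split}

The next lemma assumes that the arcs leaving any node of $\Gamma(G-L,X)$ can be listed in $O(\log n)$ time each. The data structure for this is given in the proof of Theorem~\ref{thm:time}. The two-search test in the proof is adapted from~\cite{chechik}.

\begin{lemma}\label{lem:local}
Let $(X,L)$ be a sector with a crowded component $J$. One can find a split $X_1,X_2$ at $J$ with $\vol(X_2)\le\vol(X_1)$, and list $X_2$, in $O(\vol(X_2)\log n)$ time.
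\end{lemma}

\begin{proof}
Treat each edge from $x\in X$ to $X\cup L$ as a loop at $x$, so that $x$ has out-degree $\deg_G(x)$. The digraph then has $\mu:=\vol(X)+|X|\le 2\vol(X)$ arcs. For a branch $B$, let $c(B)$ be the number of arcs that start outside $B$. The arcs that start at components outside $B$ have distinct ends, each of which is in $X\setminus B$ or is the head of $B$. Since $X\setminus B\ne\emptyset$,
\begin{equation}\label{eq:c}
\vol(X\setminus B)\le c(B)\le3\vol(X\setminus B).
\end{equation}

For an integer $1\le\Delta\le\mu/8$, we describe a test that scans $O(\Delta)$ arcs. It lists the complement of a branch $B$ with $c(B)\le\Delta$ if such a branch exists, and fails otherwise.

\emph{First search.} Search from $J$ until $2\Delta+1$ arcs have been scanned. The \emph{load} of a node is the number of scanned arcs that start in its subtree of the search tree. The nodes of load greater than $\Delta$ form a tree path $J=t_0,t_1,\ldots,t_l$.

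Suppose that a branch $B$ with head $z$ has $c(B)\le\Delta$. We claim that $t_l\in B$. More than $\Delta$ scanned arcs start in $B$, and all their tails are descendants of $z$. So $z$ is on the path. As the load of $t_l$ exceeds $c(B)$, some descendant $b$ of $t_l$ is in $B$. If $t_l\notin B$, then a path from $J$ to $t_l$ that avoids $z$, followed by the tree path to $b$, would reach $b$ without passing $z$. This proves the claim. In particular, we may report failure if $l=0$.

\emph{Second search.} Start a new search from $J$ with an index $j:=1$. At any time, $t_0,\ldots,t_{j-1}$ count as reached, and $t_j,\ldots,t_l$ are frozen. We scan the arcs leaving reached nodes that are not frozen. On scanning an arc to $t_i$ with $i>j$, we set $j:=i$.

Let $B'$ be the branch containing $t_l$. Its head is some $t_h$, and $t_i\in B'$ if and only if $i\ge h$. Since arcs enter $B'$ only at $t_h$, induction shows that $j\le h$ and that no arc starting in $B'$ is scanned. When the search is exhausted, $t_j$ dominates $t_l$, so $j=h$. At that point, exactly the nodes outside $B'$ have been scanned, and the number of scanned arcs is $c(B')$. We abort with failure as soon as this number exceeds $\Delta$. By the claim, the test behaves as stated.

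Run the test for $\Delta=1,2,4,\ldots$ while $\Delta\le\mu/8$. At the first success, with branch $B$, put $X_2:=X\setminus B$. Then $\Delta\le 2c(B)\le6\vol(X_2)$ by \eqref{eq:c}, and $\vol(X_2)\le\Delta\le\vol(X)/4$. The lemma holds in this case.

If there is no success, every branch $B$ has $c(B)>\mu/16$, and so $\vol(X\setminus B)>\vol(X)/48$. Compute all branches in $O(\vol(X)\log n)$ time by the algorithm of Lengauer and Tarjan~\cite{lt}. If a branch contains at least a third of the volume of $X$, separate it from the rest. Otherwise, collect branches until their share first reaches a third, and separate these from the rest. In both cases, each part has volume at least $\vol(X)/48$. Let $X_2$ be the part of smaller volume.
\end{proof}

\subsection{Total Running Time}

We use the following data structure.

\begin{theorem}[Holm, de Lichtenberg, and Thorup~\cite{hlt}]\label{thm:hlt}
A spanning forest of a graph on $n$ vertices can be maintained deterministically under edge insertions and deletions in $O(\log^2n)$ amortized time per update, with an Euler tour of each tree stored in a balanced search tree.
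\end{theorem}

In particular, $O(\log n)$ time suffices to find the tree containing a vertex, the size of that tree, a position of the vertex in the tour, or the vertex at a given position.

\begin{theorem}\label{thm:time}
The refinement procedure can be carried out in $O(m\log^3n)$ time.
\end{theorem}

\begin{proof}
We choose all splits by Lemma~\ref{lem:local}. We first show that
\begin{equation}\label{eq:sum}
\sum_{\text{rounds}}\vol(X_2')=O(m\log n).
\end{equation}
Consider the nonnegative potential $\sum_X\vol(X)\log_2\vol(X)$, summed over the current cells. It is initially $O(m\log n)$. A split lowers it by at least $\vol(X_2)$. Adding a vertex $v$ to a cell raises it by $O(\deg_G(v)\log n)$, and each vertex enters $W$ at most once. Hence $\sum\vol(X_2)=O(m\log n)$. Together with $\sum\vol(Y_2)\le2m$, this gives \eqref{eq:sum}. In particular, finding the splits takes $O(m\log^2n)$ time.

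\emph{Anchors.} The subtrees of the guide forest are intervals in preorder. When a vertex enters $W$, record it on the $O(\log n)$ nodes of a segment tree that make up its interval. Each node retains only the deepest vertex recorded on it. An anchor is then found in $O(\log n)$ time. Each vertex of $W$ stores the identifier of its cell, and $X_1$ inherits the identifier of $X$. Thus a color is also found in $O(\log n)$ time. The sets $I_1,I_2$ of a step are listed in time proportional to the number of vertices entering $W$.

\emph{Conflicts.} Maintain $G-W$ by Theorem~\ref{thm:hlt}; each edge is deleted at most once. Every vertex of $G-W$ stores the identifier of its component. Every component keeps its edges to $W$ in two doubly linked lists, one for \emph{marked} edges and one for unmarked edges. During a growth, the marked edges are those with an end in $X_2\cup Y_2$. The marks are removed when the growth ends. We also keep a list of the components for which both lists are nonempty.

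When an edge deletion divides a component, we relabel the part with fewer vertices and move its edges to new lists. Each vertex $v$ is relabeled $O(\log n)$ times, at a cost of $O(\deg_G(v))$ each time. Marking and unmarking cost $O(\vol(X_2'))$ per round.

If no component has both kinds of edges, then each component of $G[L\setminus W]$ has the same color as all its neighbors, and there is no conflict. Otherwise, take an unmarked edge $q_1v_1$ and a marked edge $q_2v_2$ of one component, where $q_i\in W$. Then $q_i$ has color $i$. If neither edge is a conflict, then $v_1$ and $v_2$ have different colors. Binary search between their positions in the Euler tour yields two consecutive vertices of different colors, and hence a conflict. This takes $O(\log^2n)$ time, and there are at most $n$ steps altogether. All growths therefore take $O(m\log^2n)$ time.

\emph{The digraphs.} For each sector $(X,L)$, we represent each component of $G-L-X$ by a set of \emph{names} in a union-find structure. Each edge from $x\in X$ to such a component stores, at its end $x$, one name of that component. Each component stores a doubly linked list of its out-neighbors and the length of that list. We also maintain $|X|$, $\vol(X)$, and a list of the crowded components. With union by size, this gives the access assumed in Lemma~\ref{lem:local}. The data for the first two sectors are built directly. We now describe the update after a round.

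The sector $(X_1',L_1)$ takes over the data of $(X,L)$. The vertex set of $G-L_1-X_1'$ consists of the old components, the set $X_2'$, and the components of $G[L_2]$. Every edge of this graph lies within one of those components or has an end in $X_2'$. Create a name for each vertex of $X_2'$ and for each component of $G[L_2]$. The latter components are all adjacent to $X_2'$, and their identifiers are known.

Now scan the edges at $X_2'$. If the other end is in $X_1'$, store there the name of the end in $X_2'$. Otherwise, unite the names of the two ends. Here an edge to an old component starts in $X_2$, so it already carries a name of that component. Finally, remove $X_2$ from the lists of out-neighbors, and insert each $y\in Y_1$ into the list of the component containing $\bar y\in Y_2$. No edge joins $Y_1$ to an old component, and none joins $X_1'$ to $L_2$, so the data are complete. This takes $O(\vol(X_2')\log n)$ time.

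The data for $(X_2',L_2)$ are then built anew. For this purpose we keep a second structure from Theorem~\ref{thm:hlt}, which holds the whole of $G$. Delete from it all edges at $X_2'$, read off the component of each neighbor of $X_2'$, and insert the edges again. The components of $G-X_2'$ are those of $G[L_2]$ and those of $G-L_2-X_2'$, and a neighbor of $X_2'$ belongs to $L_2$ exactly when it is outside $W$. We thus obtain all required names and lists in $O(\vol(X_2')\log^2n)$ amortized time.

By \eqref{eq:sum}, the updates take $O(m\log^3n)$ time in total.
\end{proof}

\section{Dulmage-Mendelsohn Decomposition for General Graphs}\label{sec:main}

We now remove the assumption that $G/e$ is factor-critical. Lemma~\ref{lem:one} finds the DM components based in one factor-component, and Lemma~\ref{lem:table} finds their relations to all the others. These two lemmas give Theorem~\ref{thm:main}.

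\begin{lemma}\label{lem:one}
Let $G$ be a graph with a perfect matching $M$, let $e\in M$, and let $H$ be the factor-component containing $e$.
\begin{enumerate}
\item $U^*(H)$ is an even component of $G-Z$ for an odd-maximal barrier $Z$, possibly empty. Every saturated path with both ends in $U^*(H)$ lies in $U^*(H)$.
\item For $S\in\PP_G(H)$, let $Z_S$ be the set of vertices reachable in $\vec Z$ from $Z\cap N_G(\coup{S})$. Then, for each $s\in S$,
\[
\Lambda_G(s)=\coup{S}\cup\bigcup_{z\in Z_S}B_z,
\qquad N_G(\Lambda_G(s))=S\cup Z_S.
\]
\item Given $M$ and $e$, one can compute $H$, $\PP_G(H)$, $U^*(H)$, $Z$, and all the sets $U(S)$ in $O(m\log^3n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
In $G/e$, the matching $M\setminus\{e\}$ exposes only the contracted vertex. Put $Z:=A(G/e)$. Take the component induced by $D(G/e)$ that contains the contracted vertex, and let $R$ be the corresponding subset of $V(G)$. By Theorem~\ref{thm:ge}, $Z$ is an odd-maximal barrier of $G$, the set $R$ is an even component of $G-Z$, and $G[R]/e$ is factor-critical.

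There is no ear relative to $R$, since its interior would be a saturated path between two vertices of $Z$. As $R$ is closed, it contains every alternating circuit that meets it and every saturated path whose ends are in it. Hence $R$ is a union of factor-components, $H$ is a factor-component of $G[R]$, and two vertices of $R$ are linked in $G$ exactly when they are linked in $G[R]$.

Apply Theorems~\ref{thm:refine} and~\ref{thm:time} to $G[R]$. We obtain a sector $(S,L_S)$ of $G[R]$ for each $S\in\PP_G(H)$, and $\Lambda_G(s)\cap R=R\setminus(S\cup L_S)$ for $s\in S$.

The paths of the guide forest, stopped at $H$, show that $G[R]/H$ is factor-critical. So $R\subseteq U^*(H)$. Conversely, each set $X$ in the definition of $U^*(H)$ can be built from $V(H)$ by adding ears. The first of these that leaves $R$ would contain an ear relative to $R$, so $X\subseteq R$. Thus $R=U^*(H)$, and consequently $L_S=U(S)$. This proves (i) and (iii).

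A saturated path from $s$ to a vertex $v\notin R$ first leaves $R$ by an edge $qz\notin M$, where $q\in\coup{S}$, $z\in Z$, and $v\in\Lambda_G(z)$. Conversely, let such $q,z,v$ be given. A saturated path between $s$ and $q$ lies in $R$, and one between $z$ and $v$ avoids $R$ by Lemma~\ref{lem:digraph}(i). Joining them by $qz$ shows that $s$ and $v$ are linked. The first formula of (ii) now follows from Lemma~\ref{lem:digraph}(ii).

The neighbors of $\coup{S}$ in $R$ are exactly the vertices of $S$, because $\bar S\subseteq\coup{S}$ and $N_{G[R]}(L_S)\subseteq S$. All other neighbors of $\Lambda_G(s)$ lie in $Z$, and they form $Z_S$. This gives the second formula.
\end{proof}

\begin{definition}
A subset of $\PP_G(H)$ is \emph{coarse} if it is empty or omits at most one member of $\PP_G(H)$.
\end{definition}

A coarse set is stored in $O(1)$ words, and a union of coarse sets is coarse.

\begin{lemma}\label{lem:table}
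Let $H$ be a consistent factor-component of a graph $G$. For $S\in\PP_G(H)$, put $\Lambda(S):=\Lambda_{G[C(G)]}(s)$, where $s\in S$. For $v\in V(G)$, put
\begin{align*}
\sigma_H(v)&:=\{S\in\PP_G(H): v\in\Lambda(S)\},\\
\tau_H(v)&:=\{S\in\PP_G(H): v\in N_G(\Lambda(S))\}.
\end{align*}
Then $\sigma_H(v)$ is coarse for every $v$, and $\tau_H(v)$ is coarse for every $v\notin V(H)$. For $v\in V(H)$, the only member of $\tau_H(v)$ is the class of $v$. Given a maximum matching and a vertex of $H$, all these sets can be computed in $O(m\log^3n)$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:one} to $G[C(G)]$. It shows that $\Lambda(S)$ does not depend on the choice of $s$, and it gives the following values.

For $v\in S\cup U(S)$, we have $\sigma_H(v)=\PP_G(H)\setminus\{S\}$. The set $\tau_H(v)$ is $\{S\}$ if $v\in S$, and is empty if $v\in U(S)$.

For $z\in Z$, the set $\tau_H(z)$ is the union of $\sigma_H(q)$ over those $q\in U^*(H)$ that have a neighbor in $Z$ from which $z$ is reachable in $\vec Z$. It is therefore coarse. These sets are found by propagating labels along the arcs of $\vec Z$. A coarse set can grow at most twice, so this takes linear time.

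For $v\in B_z$, we have $\sigma_H(v)=\tau_H(z)$. For $v\in A(G)$, the set $\tau_H(v)$ is the union of $\sigma_H(q)$ over the neighbors $q$ of $v$. All remaining sets are empty.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $k$ consistent factor-components. Given a maximum matching, one can compute deterministically, in $O((k+1)m\log^3n)$ time, the family $\PP(G)$ and a representation of $\mathcal{O}(G)$ in $O((k+1)n)$ words. For $S,T\in\PP(G)$ and $v\in V(G)$, this representation decides each of
\[
v\in K(S),\qquad K(S)\preceq K(T),\qquad K(S)\smile K(T)
\]
in constant time.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:ge} gives $C(G)$ and the inconsistent factor-components, with their classes and DM components, in linear time. While some vertex of $C(G)$ is in none of the factor-components found so far, apply Lemmas~\ref{lem:one} and~\ref{lem:table} to its factor-component $H$. This happens $k$ times.

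For each such $H$, store the partition of $U^*(H)$ into the sets $S$ and $U(S)$. This decides membership in $K(S)$, whose vertex set is $U^*(H)\setminus U(S)$. Once all classes are known, store for each $H$ and each $T\in\PP(G)$ the sets $\bigcup_{v\in T}\tau_H(v)$ and $\bigcup_{v\in T}\sigma_H(v)$. Each is coarse or a singleton, so this takes $O(n)$ time and space for each $H$. By Proposition~\ref{prop:relations}, these sets decide $\preceq$ and $\smile$ when $S$ is consistent. For inconsistent $S$, the answers were given in Section~\ref{sec:known}.
\end{proof}

A factorizable graph is \emph{matching covered} if it is connected and all its edges are allowed. It is \emph{bicritical} if any two distinct vertices are linked, and it is a \emph{brick} if it is also $3$-connected.

\begin{corollary}\label{cor:elementary}
Given a perfect matching of $G$, one can decide in $O(m\log^3n)$ time whether $G$ is factor-connected, matching covered, bicritical, or a brick. If $G$ is factor-connected, then $\PP(G)$, and hence the list of all maximal barriers, is obtained within the same time.
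\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:one} once, and test whether $H=G$, which all four properties require. If so, then $G$ is matching covered exactly when no edge lies within a class, and it is bicritical exactly when all classes are singletons. Testing $3$-connectivity takes linear time~\cite{ht}. The maximal barriers of a factor-connected factorizable graph are the members of $\PP(G)$, by Lov\'asz's canonical partition theorem~\cite{lp}.
\end{proof}

\section{Allowed Edges and Factor-Components}\label{sec:all}

We next show that the factor $k$ is not needed for finding the factor-components. Lemma~\ref{lem:dfs} provides a forest that plays the part of a depth-first forest of a digraph. Lemma~\ref{lem:straddle} controls the factor-components that are divided when a node is removed from this forest.

\begin{lemma}\label{lem:dfs}
Let $G$ be a graph with a perfect matching $M$. In $O(m\log n)$ time, one can orient the edges of $M$ and construct a rooted forest $\mathcal{F}$ with node set $M$ such that the following hold.
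\begin{enumerate}
\item For each downward path $f_1,\ldots,f_l$ of $\mathcal{F}$, some saturated path starts with $f_1$, ends with $f_l$, and traverses $f_1,\ldots,f_l$ in this order and according to their orientations.
\item In each factor-component, some edge of $M$ is an ancestor of all its other edges of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run Edmonds' search with shrinking postponed, as in~\cite{gkt,babenko}. For an undiscovered vertex $x$, the call $\mathrm{Visit}(x)$ discovers $x$ as an inner vertex and $\bar x$ as an outer vertex. It orients their edge from $x$ to $\bar x$ and creates its own blossom $B=\{\bar x\}$. It then repeats the following operations until neither applies.
\begin{itemize}
\item[(a)] If $B$ has an undiscovered neighbor $y$, attach $y$ to $B$ in the alternating tree, make $y\bar y$ a child of $x\bar x$ in $\mathcal{F}$, and call $\mathrm{Visit}(y)$.
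\item[(b)] If an edge joins $B$ to another current blossom discovered during this call, shrink into $B$ the odd circuit that this edge closes in the alternating tree. The inner vertices on that circuit become outer.
\end{itemize}
Shrinking does not alter $\mathcal{F}$. We start new calls until all vertices are discovered.

The blossoms of the active calls are disjoint and factor-critical. Each has as its base the outer vertex with which its call began, and each except the last is adjacent to the inner vertex of the next call. Considering the moment at which $f_l$ is discovered, we obtain (i).

We claim that, when a call returns, the current blossoms discovered during it have no undiscovered neighbor and are pairwise nonadjacent. For its own blossom, this is the stopping rule. Each of the other blossoms has been unchanged since the return of a child call. By induction, it has no neighbor that was undiscovered at that time, and none in another blossom of that child call. In particular, blossoms from different child calls are nonadjacent. The claim follows.

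Let $V'$ be the set of vertices undiscovered just before some call. By the claim, the vertices discovered during the call that are inner at its return form a barrier of $G[V']$, whose odd components are the blossoms just considered. So no allowed edge of $G[V']$ leaves the set discovered during the call. Suppose that this is the first call made at a vertex of a factor-component $H$. Then $V(H)\subseteq V'$, and the allowed edges of $H$ are allowed in $G[V']$. Hence all of $H$ is discovered during the call, which proves (ii).

For the time bound, keep the blossoms in a union-find structure, and give each active call a list of edges. When a vertex becomes outer, put its edges on the list of the current call. Consider a listed edge $vu$ with $v\in B$. If $u$ is inner or in $B$, discard the edge. Otherwise, apply (a) or (b) to it if possible. In the remaining case, $u$ is outer and was discovered before the current call. By the claim, $u$ then lies in the blossom of an earlier call that is still active, and we move the edge to the list of that call. There it is discarded or used for (b). Each edge is thus handled $O(1)$ times, and shrinking takes $O(n)$ unions in total.
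\end{proof}

\begin{lemma}\label{lem:straddle}
Let $G$ be a graph with a perfect matching $M$, and let $P$ be a saturated path with both ends in a factor-component $H$. For every vertex $x$ of $P$, the set $N_G(\Lambda_G(x))$ meets $H$.
\end{lemma}

\begin{proof}
This set contains $x$, so assume that $x\notin V(H)$. By Lemma~\ref{lem:one}(i), $P$ lies in $U^*(H)$. Hence $x\in U(S)$ for some $S\in\PP_G(H)$. Follow $P$ from $x$ in the direction of $\bar x$, and let $qs$ be the first edge that leaves $U(S)$. Then $s\in S$. As $U(S)$ is closed, $qs\notin M$, and so $q\in\Lambda_G(x)$. On the other hand, $s\notin\Lambda_G(x)$ by Lemma~\ref{lem:one}(ii). Thus $s\in N_G(\Lambda_G(x))$.
\end{proof}

\begin{theorem}\label{thm:all}
Given a graph $G$ and a maximum matching, one can compute deterministically, in $O(m\log^4n)$ time, all allowed edges, all factor-components, and the partition $\PP(H)$ of every consistent factor-component $H$.
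\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ge}, we may assume that the given matching $M$ is perfect. Construct $\mathcal{F}$ by Lemma~\ref{lem:dfs}, and let $e=x\bar x$ be a centroid of its largest tree. Every component of $\mathcal{F}-e$ then has at most $|M|/2$ nodes.

Compute the barrier $Z:=N_G(\Lambda_G(x))$ of Fact~\ref{fact:principal} and the strong components of $\vec Z$. For each strong component $Q$, apply Lemma~\ref{lem:one} to $G[V_Q]$ and an edge of $M$ that meets $Q$. By Lemma~\ref{lem:digraph}(iii), this finds all factor-components of $G$ that meet $Z$. The sets $V_Q$ are disjoint, so the time is $O(m\log^3n)$.

Let $H$ be any other factor-component; it does not contain $e$. Let $f$ be its edge given by Lemma~\ref{lem:dfs}(ii). Suppose that some $g\in M\cap E(H)$ is not in the same component of $\mathcal{F}-e$ as $f$. Then $e$ is on the downward path from $f$ to $g$. By Lemma~\ref{lem:dfs}(i), a saturated path with both ends in $H$ passes through $x$. By Lemma~\ref{lem:straddle}, $H$ meets $Z$, a contradiction.

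Delete the factor-components found, and group the remaining edges of $M$ by the components of $\mathcal{F}-e$. We have shown that the vertex set of each group is a union of factor-components of $G$. These are also the factor-components of the subgraph that the group induces, so we recurse on these subgraphs. The recursion has depth $O(\log n)$, and the subgraphs at each level are disjoint. All factor-components are therefore found in $O(m\log^4n)$ time.

Finally, apply Corollary~\ref{cor:elementary} to each factor-component $H$ separately. An edge is allowed exactly when it lies in some $H$ and joins two different members of $\PP(H)$.
\end{proof}

\section{Computational Limits}\label{sec:lower}

Theorem~\ref{thm:all} gives the partitions $\PP(H)$, whereas the bases of the DM components come from the finer partitions $\PP_G(H)$. We show that this difference encodes reachability for many pairs of vertices.

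\begin{proposition}\label{prop:reduction}
Let $D$ be an acyclic digraph, and let $(a_1,b_1),\ldots,(a_q,b_q)$ be pairs of its vertices. In linear time, one can construct a graph $G$ and a perfect matching of $G$ such that
\[
|\PP(G)|=2|V(D)|+2q+|\{i: b_i\text{ is reachable from }a_i\}|.
\]
\end{proposition}

\begin{proof}
Let $G_0$ be the bipartite graph with an edge $v^-v^+$ for each vertex $v$ of $D$ and an edge $u^+v^-$ for each arc $(u,v)$. As $D$ is acyclic, the edges $v^-v^+$ form its only perfect matching. The vertices $a^-$ and $b^+$ are linked in $G_0$ exactly when $b$ is reachable from $a$. For each $i$, add a circuit $x_iy_ix_i'y_i'$ on four new vertices, and the edges $x_ia_i^-$ and $x_i'b_i^+$. Let $G$ be the resulting graph.

Every matching that covers $y_i$ and $y_i'$ matches them to $x_i$ and $x_i'$. Hence the factor-components of $G$ are the edges $v^-v^+$, with two classes each, and the $q$ circuits. In the $i$th circuit, adjacent vertices are linked, whereas $x_i$ and $x_i'$ are not. A perfect matching of $G-y_i-y_i'$ must match every other added circuit internally and must use $x_ia_i^-$ and $x_i'b_i^+$. It therefore exists exactly when $a_i^-$ and $b_i^+$ are linked in $G_0$. The circuit has three classes in that case, and two otherwise.
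\end{proof}

We use the \emph{$k$-Cycle Hypothesis} of Ancona et al.~\cite{ancona} in the following form. For every $\varepsilon>0$, there is an integer $\ell$ such that no algorithm, even a randomized one, detects a directed circuit of length $\ell$ in a digraph with $m$ arcs in $O(m^{2-\varepsilon})$ time.

\begin{theorem}
Assume this hypothesis, and let $0<\varepsilon<1$. The number of DM components of a graph cannot be computed in $O(m^{2-\varepsilon})$ time, even if a perfect matching is given. In particular, the factor $k+1$ in the running time of Theorem~\ref{thm:main} cannot be replaced by $(k+1)^{1-\varepsilon}$.
\end{theorem}

\begin{proof}
We use color-coding~\cite{ayz}. Color the vertices of a given digraph independently and uniformly with the residues modulo $\ell$, and keep only the arcs that increase the color by one. Replace each vertex of color $0$ by a source $a_i$ carrying its outgoing arcs and a sink $b_i$ carrying its incoming arcs. The result is acyclic. A path from $a_i$ to $b_i$ gives a circuit of length $\ell$ in the original digraph. Conversely, a fixed circuit of length $\ell$ gives such a path with probability at least $\ell^{-\ell}$.

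By Proposition~\ref{prop:reduction}, counting the DM components of a graph with $O(m)$ edges decides whether such a path exists. For fixed $\ell$, a constant number of repetitions thus detects a circuit of length $\ell$ with bounded error. This proves the first assertion. The second follows from $k\le m$.
\end{proof}

\end{document}
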